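\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[british]{babel}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{problem}{Problem}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\RTT}{\mathbf{RTT}}
\newcommand{\cT}{\mathcal{T}}

\title{A short proof of the Ramsey--Tur\'an theorem for quasiperfect tilings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\alpha_r(G)$ be the largest size of a $K_r$-free vertex set in an $n$-vertex graph $G$. Han, Morris, Wang and Yang proved that if $\delta(G)\ge\eta n$ and $\alpha_k(G)=o(n)$, then disjoint copies of $K_k$ cover all but $\lfloor 1/\eta\rfloor(k-1)$ vertices of $G$, and that $\alpha_{k-1}(G)=o(n)$ is enough when $\eta>1/k$. They obtained analogous results for trees and cycles. We derive all of these statements from one short argument. It uses no regularity lemma, no earlier tiling theorem, no lattices and no random template; its only outside ingredient is Chernoff's inequality. The argument applies to an arbitrary tile and gives explicit constants.
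\end{abstract}

\section{Introduction}

Let $F$ be a graph on $k$ vertices. An \emph{$F$-tiling} of a graph $G$ is a family of pairwise disjoint copies of $F$ in $G$, and it is an \emph{$F$-factor} if it misses no vertex. By the theorem of Hajnal and Szemer\'edi~\cite{HS}, minimum degree $(1-\frac1k)n$ forces a $K_k$-factor in a graph whose order $n$ is divisible by $k$. The examples showing that this is sharp have large independent sets, which suggests the following question in the spirit of Ramsey--Tur\'an theory. We write $\alpha_r(G)$ for the largest size of a vertex set of $G$ spanning no $K_r$.

\begin{problem}
Suppose that $G$ has $n$ vertices, $\delta(G)\ge \eta n$ and $\alpha_r(G)=o(n)$. How many vertices can a largest $F$-tiling of $G$ miss?
\end{problem}

Balogh, Molla and Sharifzadeh~\cite{BMS} began this line of work by finding triangle factors when $r=2$ and $\eta>\frac12$. Nenadov and Pehova~\cite{NP} extended their result to $K_k$-factors with $r=k-1$, and Knierim and Su~\cite{KS} found the threshold for $K_k$-factors with $r=2$. For more recent results on clique factors, see~\cite{CHKWY,CHY,HHWY}.

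\subsection{Quasiperfect tilings}

When $\eta<\frac12$, the graph $G$ may be a disjoint union of cliques, and up to $k-1$ vertices may be lost in each of them. Following Han, Morris, Wang and Yang~\cite{HMWY}, we therefore call an $F$-tiling \emph{$\eta$-quasiperfect} if it misses at most $\lfloor 1/\eta\rfloor(k-1)$ vertices. Balogh, McDowell, Molla and Mycroft~\cite{BMMM} showed that for $r=2$ and $\eta>\frac13$ some triangle tiling misses at most four vertices. The main theorem of~\cite{HMWY} is the following generalisation.

\begin{theorem}[{\cite[Theorems 1.5, 1.7, 1.8 and 1.10]{HMWY}}]\label{thm:HMWY}
Let $F$ be a graph on $k\ge3$ vertices and let $0<\eta\le1$. Suppose that one of the following holds:
\begin{enumerate}
\item[$(1)$] $r=k$;
\item[$(2)$] $r=k-1$ and $\eta>\frac1k$;
\item[$(3)$] $r=2$ and $F$ is a tree;
\item[$(4)$] $r=2$, $F=C_k$ and $\eta>\frac1k$.
\end{enumerate}
Then there is $\alpha_0>0$ such that, for all large $n$, every $n$-vertex graph $G$ with $\delta(G)\ge\eta n$ and $\alpha_r(G)\le\alpha_0 n$ has an $\eta$-quasiperfect $F$-tiling.
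\end{theorem}

It comes with lower bounds. Let $\gamma(F)$ be the least number of vertices whose deletion makes $F$ acyclic.

\begin{prop}[{\cite[Propositions 1.6 and 1.9]{HMWY}}]\label{prop:lower}
Let $k\ge3$. Suppose that either $F=K_k$, $r=k-1$ and $g=1$, or $F$ is a $k$-vertex graph with a cycle, $r=2$ and $g=\gamma(F)$. For all $0<\eta<\frac gk$ and $\alpha_0>0$ and all large $n$, there is an $n$-vertex graph $G$ with $\delta(G)\ge\eta n$ and $\alpha_r(G)\le\alpha_0n$ in which every $F$-tiling covers at most $\frac kg\lceil\eta n\rceil$ vertices.
\end{prop}

In~\cite{HMWY} the threshold value of $\eta$ for quasiperfect tilings is denoted by $\RTT_r(F)$. Theorem~\ref{thm:HMWY} and Proposition~\ref{prop:lower} together give all the bounds collected in~\cite[Theorem~1]{HMWY}. For a $k$-vertex graph $F$ and a $k$-vertex tree $T$, these read
\begin{gather*}
\RTT_k(F)=0,\qquad \RTT_{k-1}(F)\le\tfrac1k=\RTT_{k-1}(K_k),\\
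\RTT_2(T)=0,\qquad \RTT_2(F)\ge\tfrac{\gamma(F)}k,\qquad \RTT_2(C_k)=\tfrac1k.
\end{gather*}

\subsection{Our results}

The proof of Theorem~\ref{thm:HMWY} in~\cite{HMWY} is the only one known to us. It finds an almost perfect tiling by the regularity lemma and a tiling theorem of Shokoufandeh and Zhao~\cite{SZ}. It builds absorbing sets on Montgomery's random template~\cite{Mon}. To decide where these sets go, it forms a reachability partition and repeatedly merges its parts by the lattice-based method, with separate arguments for cliques and for trees and cycles. We prove the following more general statement without any of these tools.

\begin{theorem}\label{thm:main}
Let $F$ be a graph on $k\ge3$ vertices and let $0<\eta\le1$. Put
\[
\ell=\lfloor1/\eta\rfloor,\qquad \theta=(\ell+1)\eta-1>0,\qquad \alpha=4^{-k}\Big(\frac{\theta}{4k}\Big)^6.
\]
Let $n$ be large in terms of $k$ and $\eta$, and let $G$ be an $n$-vertex graph with $\delta(G)\ge\eta n$. Suppose that one of the following holds:
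\begin{enumerate}
\item[$(a)$] every set of at least $\alpha n$ vertices contains a copy of $F$;
\item[$(b)$] $\eta>\frac1k$, and every set of at least $\alpha n$ vertices contains a copy of $F-z$ for each $z\in V(F)$.
\end{enumerate}
Then $G$ has an $F$-tiling that misses at most $\ell(k-1)$ vertices.
\end{theorem}

\subsection{Forbidding large holes}

Let $\alpha^*(G)$ be the largest $h$ for which $G$ has two disjoint $h$-sets with no edge between them. Bounding this parameter rules out disjoint unions of large cliques. With one extra paragraph, our argument also gives the upper bounds that~\cite{HMWY} proves in this setting.

\begin{theorem}[{\cite[Theorem 2 (1) and (3)]{HMWY}}]\label{thm:holes}
Let $0<\eta\le1$. Suppose that $F$ is a tree on $k\ge3$ vertices, or that $F=C_k$ with $k\ge4$ and $\eta>\frac1k$. Then there is $\alpha_0>0$ such that, for all large $n$, every $n$-vertex graph $G$ with $\delta(G)\ge\eta n$ and $\alpha^*(G)\le\alpha_0n$ has an $F$-tiling that misses at most $k-1$ vertices.
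\end{theorem}

\subsection*{Notation}
We write $N(v)$ for the neighbourhood of $v$ in $G$, and set $N(u,v)=N(u)\cap N(v)$ and $d_U(v)=|N(v)\cap U|$. Copies need not be induced. A \emph{tile} is a $k$-set spanning a copy of $F$, and a set is \emph{tileable} if it is a disjoint union of tiles; in particular the empty set is tileable. We regard a tiling $\cT$ as a family of tiles and write $V(\cT)$ for their union. We abbreviate $Q\cup\{v\}$ to $Q+v$.

\section{Proof strategy and organisation of the paper}\label{sec:strategy}

We use the absorption method~\cite{RRS}, with three observations.

First, join two vertices if they have linearly many common neighbours. The resulting graph has independence number at most $\ell$. It therefore splits into at most $\ell$ well-connected parts, and these parts never need to be merged.

Second, under $(b)$ one can trade one tile for two, with the extra $k$ vertices taken from any prescribed large set. Applied to the set of uncovered vertices, this gives an almost perfect tiling. Applied to a part, it gives absorbers for that part, even if the part contains no tile. This second application replaces the lattice argument.

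Third, absorbers can be arranged along a line instead of a random template. This device is due to Delcourt and Postle~\cite[Section~2.1]{DP}, who introduced it, as a robustly matchable hypergraph, in their work on designs.

Several other ideas are borrowed. Connectors come from Lo and Markstr\"om~\cite{LM}. Absorbers made from connectors, and a random set used to cover leftover vertices, appear in~\cite{NP,HMWY}. Splitting a dense graph along small cuts is a familiar step, see for example~\cite{CHM,DL}. Our argument for almost perfect tilings extends an exchange argument used for triangles in~\cite{BMS}. Everything we need from these sources is proved below.

Until the end of Section~\ref{sec:almost}, let $F$, $k$, $\eta$, $\ell$, $\theta$ and $G=(V,E)$ be as in Theorem~\ref{thm:main}. Set
\[
\beta=\frac{\theta^3}{8k},\qquad p=\frac{\theta\beta}{4^{k+3}k^2},\qquad \xi=\frac{\theta p}{4k},\qquad\text{so that}\qquad \alpha=\frac{\theta\xi}{2k^2}.
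\]
Since $\ell\eta\le1$, we have $\theta\le\eta\le1/\ell$. Also $\alpha<\xi<p<\beta\le\theta/(8k)$. On a first reading one may simply take $\alpha\ll\xi\ll p\ll\beta\ll\theta,\frac1k$.

A \emph{base} is a $(k-1)$-set spanning a copy of $F-z$ for some $z\in V(F)$. If $Q$ is a base and $Q\subseteq N(v)$, then $Q+v$ is a tile. Under either $(a)$ or $(b)$,
\begin{equation}\label{eq:base}
\text{every set of at least $\alpha n$ vertices contains a base.}
\end{equation}
We also record a consequence of the inequality $|\bigcup_i N_i|\ge\sum_i|N_i|-\sum_{i<j}|N_i\cap N_j|$.

\begin{fact}\label{fact:overlap}
If $m\ge2$ subsets of a set $U$ have total size at least $(1+\varepsilon)|U|$, then two of them share at least $\varepsilon|U|/\binom m2$ elements.
\end{fact}

\begin{defn}
A \emph{connector} for distinct vertices $u,v$ is a set $C\subseteq V\setminus\{u,v\}$ with $|C|<2\ell k$ such that $C+u$ and $C+v$ are both tileable. A partition of $V$ is \emph{closed} if each part has at least $2\beta n$ vertices and, for every set $Z$ of at most $\beta n$ vertices, any two vertices in the same part have a connector disjoint from $Z$.
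\end{defn}

The proof consists of three propositions.

\begin{prop}[Closed partition]\label{prop:partition}
There is a closed partition of $V$ into at most $\ell$ parts. If moreover $\alpha^*(G)\le\alpha n/2$ and $F$ is a tree or a cycle of length at least four, then the partition $\{V\}$ is closed.
\end{prop}

\begin{prop}[Absorbing set]\label{prop:absorbing}
Suppose that $V$ has a closed partition into $s$ parts. Then there is a set $A$ of at most $\beta n$ vertices such that, for every $R\subseteq V\setminus A$ with $|R|\le\xi n$, some tiling of $G[A\cup R]$ misses at most $s(k-1)$ vertices of $A\cup R$.
\end{prop}

\begin{prop}[Almost perfect tiling]\label{prop:almost}
If $|Z|\le\beta n$, then a maximum tiling of $G-Z$ misses at most $\xi n$ vertices of $G-Z$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take a closed partition into $s\le\ell$ parts, and let $A$ be given by Proposition~\ref{prop:absorbing}. By Proposition~\ref{prop:almost}, a maximum tiling of $G-A$ misses a set $R\subseteq V\setminus A$ of size at most $\xi n$. Adding the tiling of $G[A\cup R]$ leaves at most $s(k-1)$ vertices uncovered.
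\end{proof}

\begin{proof}[Proofs of Theorems~\ref{thm:HMWY} and~\ref{thm:holes}]
For Theorem~\ref{thm:HMWY}, take $\alpha_0=\alpha/k$ and consider a set $U$ of at least $\alpha n$ vertices. In case $(1)$ it contains $K_k$, so $(a)$ holds. In case $(2)$ it contains $K_{k-1}$, so $(b)$ holds. If $r=2$, then $G[U]$ has chromatic number at least $k$. It therefore has a subgraph of minimum degree at least $k-1$, in which every tree on at most $k$ vertices embeds greedily (this is the observation of~\cite{GST,Sum}). Hence $(a)$ holds in case $(3)$, and $(b)$ holds in case $(4)$ because $C_k-z$ is a path.

For Theorem~\ref{thm:holes}, take $\alpha_0=\alpha/(3k)$. Then $\alpha_2(G)\le2\alpha^*(G)+1\le\alpha n/k$, so $(a)$ or $(b)$ holds as before. By Proposition~\ref{prop:partition} we may take $s=1$ in the proof of Theorem~\ref{thm:main}.
\end{proof}

We prove Propositions~\ref{prop:absorbing}, \ref{prop:partition} and~\ref{prop:almost} in Sections~\ref{sec:absorbing}, \ref{sec:partition} and~\ref{sec:almost} respectively, and Proposition~\ref{prop:lower} in Section~\ref{sec:constructions}.

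\section{Absorbing sets}\label{sec:absorbing}

Fix a closed partition $V_1,\dots,V_s$ of $V$. An \emph{absorber} for a $k$-set $S$ is a set $A_S\subseteq V\setminus S$ with $|A_S|\le4\ell k^2$ such that $A_S$ and $A_S\cup S$ are both tileable.

\subsection{Finding absorbers}

The following lemma is the trade described in Section~\ref{sec:strategy}. We prove it in Section~\ref{sec:almost}, which does not depend on this section or the next.

\begin{lemma}\label{lem:trade}
Let $|Z|\le\beta n$ and let $U\subseteq V\setminus Z$ with $|U|\ge\xi n$. Then there are pairwise disjoint sets $P,P'\subseteq U$ and $D\subseteq V\setminus Z$, with $|D\cup P|\le k$ and $|P'|=|P|+k\le2k-2$, such that $D\cup P$ and $D\cup P'$ are both tileable.
\end{lemma}

\begin{lemma}\label{lem:absorber}
If $|Z|\le\beta n/2$, then every $k$-set $S$ contained in a part $V_i$ has an absorber disjoint from $Z$.
\end{lemma}

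\begin{proof}
Apply Lemma~\ref{lem:trade} to $Z\cup S$ and $U=V_i\setminus(Z\cup S)$, which has at least $\beta n$ vertices. The sets $S\cup P$ and $P'$ are disjoint subsets of $V_i$ of equal size. Match them up arbitrarily, and choose a connector for each matched pair in turn, avoiding $Z\cup S\cup D\cup P\cup P'$ and the earlier connectors. Fewer than $\beta n$ vertices have to be avoided, so this is possible.

Let $A_S$ be the union of $D$, $P$, $P'$ and the connectors. Then $|A_S|\le k+(2k-2)\cdot2\ell k\le4\ell k^2$. To tile $A_S$, tile $D\cup P$, and tile each connector together with its vertex in $P'$. To tile $A_S\cup S$, tile $D\cup P'$, and tile each connector together with its vertex in $S\cup P$.
\end{proof}

\subsection{Building the absorbing set}

\begin{proof}[Proof of Proposition~\ref{prop:absorbing}]
Put each vertex into a set $X$ independently with probability $p$. By Chernoff's inequality~\cite[Corollary~2.3]{JLR}, a binomial variable with mean $\mu$ differs from $\mu$ by at least $\mu/2$ with probability at most $2e^{-\mu/12}$. So we may fix $X$ with
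\[
|X|\le2pn\qquad\text{and}\qquad d_X(v)\ge\eta pn/2\ge2k\xi n\quad\text{for all }v\in V.
\]
For each part $V_i$, write down a list
\[
x_1,\ y_1,\ x_2,\ y_2,\ \dots,\ x_m,\ y_m,
\]
where $x_1,\dots,x_m$ are the vertices of $X\cap V_i$ and $y_1,\dots,y_m$ are distinct vertices of $V_i\setminus X$. There is room for this, since $|V_i|\ge2\beta n\ge2|X|$. Let $L$ be the set of all listed vertices, so $|L|\le4pn$.

Call a $k$-set \emph{short} if it lies in one list and the positions of its elements differ by less than $2k$. There are at most $4^k|L|$ short sets. Using Lemma~\ref{lem:absorber}, choose an absorber $A_S$ for each short set $S$ in turn, disjoint from $L$ and from the earlier absorbers. The lemma applies at every step, because the number of vertices used never exceeds
\[
4pn\,(1+4^k\cdot4\ell k^2)\le 2\cdot4^{k+2}\ell k^2pn=\ell\theta\beta n/2\le\beta n/2.
\]
Let $A$ be the union of $L$ and these absorbers.

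Now let $R\subseteq V\setminus A$ with $|R|\le\xi n$. For each $u\in R$ in turn, choose a base $Q_u\subseteq N(u)\cap X$ disjoint from the earlier ones. This is possible by~\eqref{eq:base}, as at least $2k\xi n-k|R|\ge\alpha n$ vertices are available. The tiles $Q_u+u$ cover $R$.

Delete the vertices of these bases from the lists. No $y_j$ is deleted, so any $k$ consecutive survivors form a short set. Cut what remains of each list into blocks of $k$ consecutive survivors, leaving at most $k-1$ vertices over. Tile $A_S\cup S$ for each block $S$, and tile $A_S$ for every other short set $S$. Only the at most $s(k-1)$ vertices left over remain uncovered.
\end{proof}

\section{Finding a closed partition}\label{sec:partition}

Let $\Gamma$ be the graph on $V$ in which distinct vertices $u,v$ are adjacent when $|N(u,v)|\ge2\beta n$.

\begin{lemma}\label{lem:gamma}
Any $\ell+1$ vertices span an edge of $\Gamma$, and $\delta(\Gamma)\ge3\ell\beta n$.
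\end{lemma}

\begin{proof}
The neighbourhoods of $\ell+1$ vertices have total size at least $(1+\theta)n$. By Fact~\ref{fact:overlap}, two of them share at least $\theta n/\ell^2\ge\theta^3n\ge2\beta n$ vertices. Next, for any vertex $u$,
\[
\eta^2n^2\le\sum_{w\in N(u)}|N(w)|=\sum_{v\in V}|N(u)\cap N(v)|\le(\deg_\Gamma(u)+1)n+2\beta n^2.
\]
Since $\eta^2\ge\theta^2=8k\beta/\theta\ge24\ell\beta$, the degree bound follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:partition}]
Let $s$ be the largest integer for which there is a set $W$ with $|W|\le(s-1)\beta n$ such that $\Gamma-W$ has at least $s$ components, and fix such a $W$. We have $s\ge1$ by taking $W=\emptyset$, and $s\le\ell$ by Lemma~\ref{lem:gamma}. By maximality,
\begin{equation}\label{eq:max}
\text{$\Gamma-(W\cup Z)$ has at most $s$ components whenever $|Z|\le\beta n$.}
\end{equation}
In particular $\Gamma-W$ has exactly $s$ components $U_1,\dots,U_s$. Every vertex of $V$ has at least $2\ell\beta n$ $\Gamma$-neighbours outside $W$, and hence at least $2\beta n$ in some $U_i$. Choose such an $i$ and put the vertex in $V_i$. Then $U_i\subseteq V_i$ and $|U_i|\ge2\beta n$ for all $i$.

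Let $u,v\in V_i$ be distinct and let $|Z|\le\beta n$. The $s$ sets $U_j\setminus Z$ are non-empty and no edge of $\Gamma$ joins two of them, so by~\eqref{eq:max} each is connected in $\Gamma$. Both $u$ and $v$ have $\Gamma$-neighbours in $U_i\setminus Z$. Take a shortest path $u=v_0,v_1,\dots,v_t=v$ in $\Gamma[(U_i\setminus Z)\cup\{u,v\}]$. It is induced, so $t<2\ell$, as otherwise $v_0,v_2,\dots,v_{2\ell}$ would contradict Lemma~\ref{lem:gamma}.

By~\eqref{eq:base} we can choose disjoint bases $Q_j\subseteq N(v_{j-1},v_j)$ for $1\le j\le t$ that avoid $Z$ and the path, since at least $\beta n-2\ell k\ge\alpha n$ vertices are available at each step. The set
\[
C=\{v_1,\dots,v_{t-1}\}\cup Q_1\cup\dots\cup Q_t
\]
avoids $Z$ and has $tk-1<2\ell k$ vertices. The tiles $Q_j+v_{j-1}$ partition $C+u$, and the tiles $Q_j+v_j$ partition $C+v$. So $V_1,\dots,V_s$ is closed. This proves the first statement, which is all that Theorem~\ref{thm:main} needs.

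For the second statement, let $u,v$ be any two vertices, let $|Z|\le\beta n$, and put $h=\alpha^*(G)+1\le\alpha n$. Note that $2(\ell+1)h\le\beta n$. Choose $\ell+1$ disjoint $h$-sets in $N(v)\setminus(Z+u)$. For each of them, fewer than $2h$ vertices have no neighbour in it. As $\deg_\Gamma(u)\ge3\beta n$, some $\Gamma$-neighbour $w\notin Z+v$ of $u$ has a neighbour in all $\ell+1$ sets. By Lemma~\ref{lem:gamma}, there are then $\Gamma$-adjacent vertices $x,y\in N(v,w)\setminus(Z+u)$. Now $F$ has a vertex $z$ whose neighbourhood is an independent set of size one or two. Map this neighbourhood injectively into $\{x,y\}$, and use $(a)$ or $(b)$ to embed the rest of $F-z$ in $N(x,y)\setminus(Z\cup\{u,v,w\})$. This gives a $(k-1)$-set $Q'$ such that $Q'+v$ and $Q'+w$ are tiles. Finally, choose a base $Q\subseteq N(u,w)$ avoiding $Z\cup Q'\cup\{v\}$. Then $Q\cup Q'\cup\{w\}$ is a connector for $u,v$ disjoint from $Z$.
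\end{proof}

\section{Almost perfect tilings}\label{sec:almost}

Proposition~\ref{prop:almost} and Lemma~\ref{lem:trade} both follow from one count.

\begin{lemma}\label{lem:count}
Suppose that $\eta>\frac1k$. Let $\cT$ be a tiling, and let $U$ be a set of at least $\xi n$ vertices, each with at most $2\beta n$ neighbours outside $V(\cT)$. Then some tile of $\cT$ contains two vertices $x,y$ with $|N(x,y)\cap U|\ge2\alpha n$.
\end{lemma}

\begin{proof}
Since $\eta>\frac1k$, we have $k\ge\ell+1$ and so $k\eta\ge1+\theta$. Therefore
\[
\sum_{T\in\cT}\sum_{x\in T}d_U(x)=\sum_{u\in U}d_{V(\cT)}(u)\ge(\eta-2\beta)n|U|\ge\Big(1+\frac\theta2\Big)|U|\cdot\frac nk.
\]
There are at most $n/k$ tiles, so some $T\in\cT$ has $\sum_{x\in T}d_U(x)\ge(1+\frac\theta2)|U|$. By Fact~\ref{fact:overlap}, two vertices of $T$ have at least $\theta|U|/k^2\ge2\alpha n$ common neighbours in $U$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:almost}]
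Let $\cT$ be a maximum tiling of $G-Z$, let $R=V\setminus(Z\cup V(\cT))$, and suppose that $|R|>\xi n$. The set $R$ contains no tile, which is already a contradiction under $(a)$.

Under $(b)$, each $u\in R$ has $d_R(u)<\alpha n$ by~\eqref{eq:base}, and so has at most $2\beta n$ neighbours outside $V(\cT)$. Lemma~\ref{lem:count} gives $T\in\cT$ and $x,y\in T$ with $|N(x,y)\cap R|\ge2\alpha n$. Choose disjoint bases $Q,Q'\subseteq N(x,y)\cap R$. Replacing $T$ by $Q+x$ and $Q'+y$ gives a larger tiling, a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:trade}]
Under $(a)$, let $P'$ be a tile in $U$ and let $D=P=\emptyset$.

Under $(b)$, let $\cT$ be a maximum tiling of $G-Z$. By Proposition~\ref{prop:almost}, at most $2\beta n$ vertices lie outside $V(\cT)$. So Lemma~\ref{lem:count} gives $T\in\cT$ and $x,y\in T$ such that $N=N(x,y)\cap U$ has at least $2\alpha n$ vertices. Put $D=\{x,y\}$.

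Let $z,z'$ be the vertices of $F$ that correspond to $x,y$ in a copy of $F$ on $T$. By $(b)$, some $(k-2)$-set $P\subseteq N$ spans a copy of $F-z-z'$. Both $x$ and $y$ are adjacent to all of $P$, and $xy\in E$ if $zz'$ is an edge of $F$. Hence $D\cup P$ is a tile. Now choose disjoint bases $Q,Q'\subseteq N\setminus P$ and put $P'=Q\cup Q'$. Then $|P'|=2k-2=|P|+k$, and $D\cup P'$ is the union of the tiles $Q+x$ and $Q'+y$.
\end{proof}

\section{Constructions}\label{sec:constructions}

For completeness we include the lower bounds, with the construction used in~\cite{HMWY} (see also~\cite{BTW}). Fix $k\ge3$ and $\varepsilon>0$, and let $m$ be large. Erd\H{o}s and Rogers~\cite{ER} showed that there is a $K_k$-free graph $H$ on $m$ vertices with $\alpha_{k-1}(H)\le\varepsilon m$. Erd\H{o}s~\cite{Erd} showed that there is a graph $H$ on $m$ vertices with no cycle of length at most $k$ and with $\alpha_2(H)\le\varepsilon m$.

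\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Take $m=n-\lceil\eta n\rceil$ and $\varepsilon=\alpha_0/2$. Let $H$ be the first of these graphs in the first case of the proposition, and the second in the second case. Form $G$ by adding $\lceil\eta n\rceil$ new vertices, each adjacent to all other vertices. Then $\delta(G)\ge\eta n$ and $\alpha_r(G)\le\alpha_r(H)+r\le\alpha_0n$. Every copy of $F$ uses at least $g$ new vertices, so an $F$-tiling has at most $\lceil\eta n\rceil/g$ members.
\end{proof}

\section{Concluding remarks}

For fixed $k$, our proof gives Theorem~\ref{thm:HMWY} with $\alpha_0$ polynomial in $\theta$. In~\cite{HMWY}, the constant in cases $(2)$ and $(4)$ passes through the tower-type bound of the regularity lemma. We have not tried to optimise the exponent. We also have nothing to add to the constructions that give the lower bounds for $\alpha^*$ in~\cite[Theorem~2]{HMWY}.

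Hypothesis $(b)$ asks for copies of $F-z$ for every $z$, which costs nothing for cliques and cycles. In the proof of Theorem~\ref{thm:main} this is used only to find the set $P$ in Lemma~\ref{lem:trade}. Propositions~\ref{prop:partition} (first statement) and~\ref{prop:almost} need just one vertex $z$. It is natural to ask whether one $z$ is enough for Theorem~\ref{thm:main} as well.

\end{document}
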